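\documentclass[11pt]{amsart}
\usepackage{amssymb, amsfonts, amsthm, amsmath, hyperref}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mainA}{Theorem A}
\newtheorem*{mainB}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\pos}{\operatorname{pos}}
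\newcommand{\To}{\Rightarrow}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Maximal Newton points, Kac--Moody groups, and rational curves]{Maximal Newton points for Kac--Moody groups and rational curves of minimal degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mili\'cevi\'c expressed the maximal Newton point of a superregular Iwahori double coset in terms of the quantum Bruhat graph, and Schremmer later treated all double cosets in reductive groups. We prove the formula for Kac--Moody groups of arbitrary type and for every double coset over the Tits cone, with no regularity or symmetrizability hypothesis. In particular, the maximum exists and is rational. In the original reductive setting, we also lift the formula to an isomorphism of varieties. If the translation part has depth at least three, then the affine Deligne--Lusztig variety of the maximal Newton point is a disjoint union of copies of the space of rational curves of minimal degree joining two opposite Schubert cells. The constant three is optimal.
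\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

The main theorem of \cite{Mil} computes the largest Newton point in an Iwahori double coset from the graph which governs quantum Schubert calculus. This paper strengthens that theorem in two directions: the Weyl group is allowed to be infinite, and the numerical link with quantum cohomology is replaced by a geometric one. We first recall what is known.

\subsection{Maximal Newton points}

Let $G$ be a split semisimple group over $\overline{\F}_q((t))$ with Iwahori subgroup $I$. Write an element of the affine Weyl group as $x=t^{v\lambda}w$ with $\lambda$ dominant, and call $\min_i\la\lambda,\alpha_i\ra$ the \emph{depth} of $\lambda$. The Newton points of the elements of $IxI$ have a maximum $\nu_x$, which Viehmann described using the Bruhat order \cite{Vie}. Mili\'cevi\'c \cite{Mil} proved that
\begin{equation}\label{E:Mil}
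\nu_x=\lambda-\wt(w^{-1}v\To v)
\end{equation}
when the depth exceeds an explicit constant, which is at least $6\ell(w_0)$. Here $\wt$ is the weight of a shortest path in the quantum Bruhat graph. Sadhukhan lowered the constant \cite{Sad}, and He and Nie proved \eqref{E:Mil} throughout the shrunken Weyl chambers \cite{HN}. Schremmer then found a formula for every $x$ and every reductive group \cite{SchNewton}. Descriptions of the maximal class by Demazure powers were given by He \cite{He} and Schremmer \cite{SchBruhat}.

By results of Fulton and Woodward \cite{FW} and Postnikov \cite{Pos}, the correction term in \eqref{E:Mil} is also the minimal degree in a quantum product of two Schubert classes. A geometric explanation of this coincidence is requested in \cite[\S 1.4]{Mil}.

\subsection{Kac--Moody groups over local fields}

When $G$ is a Kac--Moody group, the role of the affine Weyl group is played by the semigroup $\widetilde W^+$ of elements $t^\mu w$ with $\mu$ in the Tits cone. It indexes the double cosets from which the Iwahori--Hecke algebra is built \cite{BKP, BPGR}. Its Coxeter theory and its relation with the quantum Bruhat graph have been investigated by Muthiah and Pusk\'as \cite{MP}, H\'ebert and Philippe \cite{HP}, and Dean \cite{Dean}. We know of no earlier treatment of Newton points in this setting. The reductive proofs do not carry over directly, since they rest on Kottwitz's classification of $\sigma$-conjugacy classes \cite{Kot} and on the finiteness of the set of Newton points in $IxI$. Even the existence of a maximum requires an argument.

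\subsection{Main theorems}

We define the Newton point of $g$ by the growth of the powers of $(g\sigma)^{-1}$ on highest weight modules. It is invariant under $\sigma$-conjugation, and for reductive groups it is the usual Newton point. Here are informal versions of our results, for split groups.

\begin{mainA}
Let $G$ be any Kac--Moody group and let $x=t^\mu w\in\widetilde W^+$. The Newton points in $IxI$ have a maximum $\nu_x$, which is a dominant rational coweight. It is the largest among the averages of the coweights $v^{-1}\mu-\wt(w^{-1}v\To v)$, for $v\in W$, over the finite standard parabolic subgroups of $W$. In depth at least two, \eqref{E:Mil} holds unchanged.
\end{mainA}

\begin{mainB}
Let $G$ be reductive over $\overline{\F}_q((t))$, and let $x=t^{v\lambda}w$ with $\lambda$ of depth at least three. The affine Deligne--Lusztig variety $X_x(t^{\nu_x})$ is a disjoint union of copies of the variety of maps $\PP^1\to G/B$ of degree $\lambda-\nu_x$ which send $0$ into $B^-w^{-1}vB/B$ and $\infty$ into $BvB/B$.
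\end{mainB}

The precise statements are Theorem \ref{T:main} and Corollary \ref{C:shrunken}, which allow a twist by a diagram automorphism, and Theorem \ref{T:curves}. Neither depth bound can be lowered.

For unramified reductive groups, Theorem \ref{T:main} is Schremmer's formula, and only the proof is new. His work also covers ramified and non-quasi-split reductive groups, which we do not consider. To our knowledge, Theorem B is new even for superregular $x$. The closest earlier results are the following. G\"ortz, Haines, Kottwitz, and Reuman \cite{GHKR} related affine Deligne--Lusztig varieties to semi-infinite orbits, and Schremmer \cite{SchDBG} used this relation to find their dimensions and top-dimensional components under regularity hypotheses. On the quantum side, the minimal-degree term of a Schubert product is represented by the tilted Richardson varieties of Gao, Gao, and Gao in type $A$ \cite{GGG}, and by the affine Richardson varieties studied by He and Yu in all types \cite{HY}.

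\subsection{Future directions}

We do not classify $\sigma$-conjugacy classes in Kac--Moody groups, and we do not describe their non-maximal Newton points, which can be infinite; see Example \ref{Ex:affine}. Nor do we describe the variety in Theorem B for $x$ close to the walls, where classical Deligne--Lusztig varieties intervene. It would also be interesting to compare our spaces of curves with the models of \cite{HY}.

\subsection{Overview of the paper}

Section \ref{S:NP} introduces Newton points, and Section \ref{S:QBG} states the results. Section \ref{S:Minors} identifies path weights with generic valuations of minors on $I$. Reading semi-infinite orbits from such valuations is a standard device (see \cite{Kam}), and our wall-crossing argument is a linear-algebra form of arguments from \cite{GS, GR}. Section \ref{S:Iteration} proves Theorem A by iterating the generic action of $IxI$ on Iwasawa cells. The idea of iterating comes from the Demazure powers of \cite{He, SchBruhat}. The main new step is Proposition \ref{P:stable}, which shows that the iteration is eventually trapped in a coset of a \emph{finite} parabolic subgroup. Section \ref{S:Curves} proves Theorem B and discusses the hypotheses.

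\section{Newton Points for Kac--Moody Groups}\label{S:NP}

This section fixes notation and defines the Newton map. For the standard facts on Kac--Moody algebras and groups recalled here, see \cite{Kac, Tits, Mar}.

\subsection{Notation}

Fix a finite set $S$ and lattices $Y$ and $X$ with a perfect pairing $\la\cdot,\cdot\ra:Y\times X\to\Z$. Fix linearly independent families $(\alpha_i^\vee)_{i\in S}$ in $Y$ and $(\alpha_i)_{i\in S}$ in $X$ such that $(\la\alpha_i^\vee,\alpha_j\ra)$ is a generalized Cartan matrix. Let $W$ be the Weyl group, with simple reflections $s_i$ and length $\ell$. A \emph{root} always means a real root. Each root $\beta$ has a coroot $\beta^\vee$ and a reflection $r_\beta$. The symbol $[P]$ equals $1$ if the statement $P$ holds and $0$ otherwise.

Let $X^+$ be the set of dominant weights. For $\eta,\eta'\in Y_\R$, write $\eta\le\eta'$ if $\eta'-\eta$ is a nonnegative combination of simple coroots. Equivalently, $\la\eta,\Lambda\ra\le\la\eta',\Lambda\ra$ for all $\Lambda\in X^+$. The height $\hgt$ of a combination of simple coroots is the sum of its coefficients. A subset $J\subseteq S$ is \emph{spherical} if $W_J$ is finite. In that case, as in \cite{Chai, SchNewton}, we put
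\[
\pi_J(\eta)=\frac1{|W_J|}\sum_{z\in W_J}z\eta .
\]
Let $\widetilde W^+$ be the set of $t^\mu w\in Y\rtimes W$ such that $W\mu$ contains a dominant element, denoted $\mu^+$. If $W$ is finite, then $\widetilde W^+$ is the whole extended affine Weyl group.

Let $F$ be a field with a discrete valuation $\val$, ring of integers $\OO$, uniformizer $t$, and infinite residue field. Put $\deg=-\val$, with $\deg 0=-\infty$. Let $\sigma$ denote both a valuation-preserving automorphism of $F$ fixing $t$ and a finite-order automorphism of the based root datum. Either may be trivial. The main example is the Frobenius on the completed maximal unramified extension of a local field. We write $\eta^\diamond$ for the average of the $\sigma$-orbit of $\eta\in Y_\R$.

Let $G$ be the group of $F$-points of the minimal split Kac--Moody group of our datum, with the action of $\sigma$ induced by the pinning. It is generated by the torus $T$ and root elements $U_\beta(c)$ with $c\in F$. Let $U$ and $U^-$ be generated by the positive and negative root elements. Put $t^\eta=\eta(t)$ and $\dot s_i=U_{\alpha_i}(1)U_{-\alpha_i}(-1)U_{\alpha_i}(1)$, and define $\dot a$ for $a\in W$ by a reduced word. We have $\dot aU_\beta(c)\dot a^{-1}=U_{a\beta}(\pm c)$ and $U\dot s_i\subseteq U_{\alpha_i}(F)\dot s_iU$, as well as the Birkhoff decomposition $G=\bigsqcup_aU^-\dot aTU$. For $x=t^\mu w$, put $\dot x=t^\mu\dot w$.

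\subsection{Highest weight modules and the Iwahori subgroup}

For $\Lambda\in X^+$, take the $\Z$-form of the irreducible complex module of highest weight $\Lambda$ which is generated from a highest weight vector $e_\Lambda$ by divided powers of the Chevalley generators. Extending scalars gives a $G$-module $V_\Lambda$ over $F$ with a lattice $V_\Lambda(\OO)$. The element $U_\beta(c)$ acts as $\sum_n c^nE_\beta^{(n)}$, where $E_\beta^{(n)}$ preserves the lattice and adds $n\beta$ to weights. The weights are at most $\Lambda$, and their multiplicities are finite and $W$-invariant. The weights $a\Lambda$ are called \emph{extremal}, and $\dot ae_\Lambda$ spans the corresponding weight space.

For $p\in V_\Lambda$, let $p_\gamma$ be its component of weight $\gamma$, and let $\deg p=\inf\{m\mid t^mp\in V_\Lambda(\OO)\}$. If $\sigma\Lambda=\Lambda$, then $\sigma$ acts semilinearly on $V_\Lambda$, preserves $\deg$, and satisfies $\sigma(ye_\Lambda)=\sigma(y)e_\Lambda$ for $y\in G$.

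Following the convention of \cite{Mil}, the Iwahori subgroup $I$ is the preimage in $G(\OO)$ of the negative Borel subgroup over the residue field. For Kac--Moody groups we use only two properties, so the precise definition of $G(\OO)$ is immaterial.
\begin{enumerate}
\item[(I1)] The group $I$ is $\sigma$-stable. It contains $T(\OO)$ and all $U_\beta(c)$ with $\val c\ge[\beta>0]$.
\item[(I2)] Every $h\in I$ preserves each $V_\Lambda(\OO)$. Modulo $t$, it sends a vector of weight $\gamma$ to a sum of vectors of weights at most $\gamma$.
\end{enumerate}

\subsection{Newton points via growth rates}

\begin{defn}\label{D:NP}
The \emph{Newton point} of $g\in G$ is the function on $\sigma$-invariant dominant weights given by
\[
\nu(g)(\Lambda)=\sup_{p\in V_\Lambda,\ \gamma\in X}\ \limsup_{n\to\infty}\ \frac1n\deg\big((g\sigma)^{-n}p\big)_\gamma\ \in[-\infty,\infty].
\]
We order these functions pointwise, and we set $\mathcal N(G)_x=\{\nu(g)\mid g\in IxI\}$.
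\end{defn}

We identify a $\sigma$-invariant $\nu\in Y_\R$ with the function $\la\nu,\cdot\ra$. On such elements the pointwise order is the dominance order.

A line parallel to a root contains finitely many weights of $V_\Lambda$. Hence, for fixed $y\in G$, each weight component of $yp$ depends on only finitely many weight components of $p$. It follows that $\nu(yg\sigma(y)^{-1})=\nu(g)$. If $G$ is reductive and $(F,\sigma)$ is as in the main example, then $\nu(g)(\Lambda)$ is the largest slope of the isocrystal $(V_\Lambda,g\sigma)$, by the Dieudonn\'e--Manin classification. Thus $\nu(g)$ is then the dominant Newton point of \cite{Kot}.

\section{The Quantum Bruhat Graph and the Main Results}\label{S:QBG}

We now define the graph for an arbitrary Weyl group and state our theorems precisely.

\subsection{The quantum Bruhat graph}

The \emph{Bruhat graph} has vertex set $W$. For each $a\in W$ and each positive root $\alpha$, it has an edge $a\to ar_\alpha$ of \emph{weight} $[a\alpha<0]\alpha^\vee$. Thus upward edges have weight zero. The weight of a path is the sum of the weights of its edges. The \emph{quantum Bruhat graph} \cite{BFP} retains the edges $a\to b$ whose weight $\omega$ satisfies
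\begin{equation}\label{E:QBG}
\ell(b)-\ell(a)+2\hgt\omega=1 .
\end{equation}
In particular it contains every edge $a\to as_i$.

\begin{prop}\label{P:wt}
Among the weights of the paths from $u$ to $v$ in the Bruhat graph there is a least one, denoted $\wt(u\To v)$. It is the weight of every shortest path from $u$ to $v$ in the quantum Bruhat graph.
\end{prop}

For finite $W$ this goes back to \cite{FW, Pos}, and for the graph of an infinite $W$ see \cite{Dean, HP}. We need the proposition only as a tool, and we prove it in Section \ref{S:Minors}. It gives the triangle inequality for $\wt$, together with $\wt(1\To a)=0$ and $\wt(a\To as_i)=[a\alpha_i<0]\alpha_i^\vee$.

\subsection{Statement of the main theorem}

\begin{theorem}\label{T:main}
Let $x=t^\mu w\in\widetilde W^+$, and for $v\in W$ put
\[
\lambda_v=v^{-1}\mu-\wt(w^{-1}v\To\sigma v).
\]
Then $\mathcal N(G)_x$ has a greatest element $\nu_x$. It is a dominant element of $Y_\Q$, and
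\begin{equation}\label{E:main}
\nu_x=\max_{v,\,J}\ \pi_J(\lambda_v^\diamond),
\end{equation}
where $v$ ranges over $W$ and $J$ over the $\sigma$-stable spherical subsets of $S$.
\end{theorem}

That the maximum in \eqref{E:main} is attained is part of the assertion. Although $W$ may be infinite, $\nu_x$ can be found by a finite computation; see Remark \ref{R:finite}. Away from the walls, no maximum is needed.

\begin{defn}\label{D:shrunken}
Let $x=t^{v\lambda}w$ with $\lambda$ dominant, and put $u=w^{-1}v$. We call $x$, written in this form, \emph{shrunken} if
\[
\la\lambda,\alpha_i\ra\ge[u\alpha_i<0]+[v\alpha_i>0]\qquad\text{for all }i\in S,
\]
and \emph{strictly shrunken} if all these inequalities are strict. The two conditions hold in depth at least two and at least three, respectively.
\end{defn}

\begin{cor}\label{C:shrunken}
If $x=t^{v\lambda}w$ is shrunken, then $\nu_x=\big(\lambda-\wt(w^{-1}v\To\sigma v)\big)^\diamond$.
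\end{cor}

\begin{example}\label{Ex:affine}
Take type $A_1^{(1)}$ with $S=\{0,1\}$, and let $\sigma$ act trivially on the root datum. Here $\ell(r_\alpha)=\hgt\alpha^\vee$, so the only downward edges satisfying \eqref{E:QBG} come from simple roots. Let $x=t^\lambda(s_0s_1)^m$, where $m\ge1$ and $\lambda$ has depth at least two. Then $\nu_x=\lambda-m(\alpha_0^\vee+\alpha_1^\vee)$, so the correction term is unbounded for fixed $\lambda$. On the other hand, $(s_0s_1)^m$ has no finite orbit on weights of positive level, and so $\nu(\dot x)(\Lambda)=-\infty$ for every $\Lambda$ of positive level.
\end{example}

\subsection{Affine Deligne--Lusztig varieties and rational curves}\label{S:CurvesStatement}

In this subsection $G$ is split reductive, $F=\overline{\F}_q((t))$, and $\sigma$ is the Frobenius. All varieties are taken reduced, and $G/B$ denotes the flag variety over $\overline{\F}_q$. Recall that
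\[
X_x(b)=\{gI\mid g^{-1}b\sigma(g)\in IxI\}.
\]
A map $\phi:\PP^1\to G/B$ has \emph{degree} $d\in Y$ if its composite with $gB\mapsto[ge_\Lambda]$ has degree $\la d,\Lambda\ra$ for all $\Lambda\in X^+$. For $u,v\in W$, let $\MM(u,v)$ be the variety of maps of degree $\wt(u\To v)$ such that
\[
\phi(0)\in B^-\dot uB/B\qquad\text{and}\qquad\phi(\infty)\in B\dot vB/B .
\]

\begin{theorem}\label{T:curves}
Let $x=t^{v\lambda}w$ be strictly shrunken. Then the maximal $\sigma$-conjugacy class meeting $IxI$ is that of $t^{\nu_x}$, and there is an isomorphism
\[
X_x(t^{\nu_x})\ \cong\ \coprod_{\eta\in Y}\MM(w^{-1}v,v).
\]
\end{theorem}

The complex version of $\MM(u,v)$ is the space on which the minimal-degree Gromov--Witten invariants of the quantum product $\sigma_u*\sigma_{w_0v}$ are counted: one requires $\phi(1)$ to lie in a general translate of a Schubert variety. Formula \eqref{E:Mil} records the degree of these curves, while Theorem \ref{T:curves} recovers the curves themselves. It also shows that the variety $X_x(t^{\nu_x})$ does not depend on $\lambda$ in this range.

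\section{Generalized Minors and Paths}\label{S:Minors}

The goal of this section is Proposition \ref{P:minors}, which computes the generic valuation of a generalized minor on $I$. Proposition \ref{P:wt} is proved along the way.

\subsection{The Iwasawa decomposition}

We recall the usual proof of the Iwasawa decomposition, because its rank one step is needed later.

\begin{lemma}\label{L:Iwasawa}
Let $H\supseteq T(\OO)$ be a subgroup of $G$ which contains $U_\beta(c)$ or $U_{-\beta}(c^{-1})$, for each root $\beta$ and each $c\in F^\times$. Then $G=\bigcup_{a\in W,\,\eta\in Y}H\dot at^{-\eta}U$.
\end{lemma}

\begin{proof}
The union is stable under right multiplication by $T$ and $U$, so it suffices to treat $\dot s_i$. If $y\in H\dot at^{-\eta}U$, then $y\dot s_i\in H\dot at^{-\eta}U_{\alpha_i}(c)\dot s_iU$ for some $c$. Put $c'=t^{-\la\eta,\alpha_i\ra}c$. If $U_{a\alpha_i}(c')\in H$, then $y\dot s_i\in H\dot a\dot s_it^{-s_i\eta}U$. Otherwise $U_{-a\alpha_i}(1/c')\in H$. A computation in $SL_2$ gives $U_{\alpha_i}(c)\dot s_i\in U_{-\alpha_i}(c^{-1})\alpha_i^\vee(-c)U$, and hence
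\begin{equation}\label{E:fold}
y\dot s_i\in H\dot at^{-\eta'}U,\qquad\text{where }\eta'=\eta+(\deg c)\alpha_i^\vee=s_i\eta+(\deg c')\alpha_i^\vee .\qedhere
\end{equation}
\end{proof}

By (I1), the lemma applies to $I$. Let $y\in I\dot at^{-\eta}U$. By (I2), we have $\deg(ye_\Lambda)=\la\eta,\Lambda\ra$, and $a\Lambda$ is the highest weight whose component has this degree. So $y$ determines the pair $(a,\eta)$, which we call its \emph{position} $\pos(y)$. If $U_{a\alpha_i}(c')\notin I$, then $\deg c'\ge[a\alpha_i<0]$ by (I1). The proof above therefore gives the following.

\begin{lemma}\label{L:rankone}
If $\pos(y)=(a,\eta)$, then either $\pos(y\dot s_i)=(as_i,s_i\eta)$, or $\pos(y\dot s_i)=(a,\eta')$ with $\eta'\ge s_i\eta+[a\alpha_i<0]\alpha_i^\vee$.
\end{lemma}

\subsection{Valuations of minors}

Let $\Delta^\Lambda_{u,v}(h)$ be the coefficient of $e_\Lambda$ in $\dot v^{-1}h\dot ue_\Lambda$.

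\begin{lemma}\label{L:ray}
Let $h\in I$, $u,v\in W$, and $\Lambda\in X^+$. There is a path from $u$ to $v$ in the Bruhat graph whose weight $\omega$ satisfies $\la\omega,\Lambda\ra\le\val\Delta^\Lambda_{u,v}(h)$.
\end{lemma}

\begin{proof}
Put $p=h\dot ue_\Lambda$. We may assume that $p_{v\Lambda}\ne0$. For $\xi\in Y_\R$ and a nonzero vector $p'$, let
\[
|p'|_\xi=\max_\gamma\big(\deg p'_\gamma+\la\xi,\gamma\ra\big),
\]
and call the weights attaining the maximum the \emph{leading weights} of $p'$ at $\xi$. A \emph{wall} is a hyperplane $\la\cdot,\beta\ra=m$, with $\beta$ a root and $m\in\Z$.

Let $H_\xi$ be generated by $T(\OO)$ and the elements $U_\beta(c)$ with $\deg c+\la\xi,\beta\ra\le0$. These generators preserve $|\cdot|_\xi$. They also preserve the set of leading weights of any vector, except when $\deg c+\la\xi,\beta\ra=0$. In that case $\xi$ lies on a wall for $\beta$, and every new leading weight differs from an old one by a multiple of $\beta$. By Lemma \ref{L:Iwasawa}, $p$ is the image of an extremal weight vector under an element of $H_\xi$. We draw two conclusions. If $\xi$ lies on no wall, then $p$ has a single leading weight, which is extremal. If $\xi$ lies on exactly one wall, with root $\pm\beta$, then the leading weights of $p$ lie on a line parallel to $\beta$.

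Choose a regular dominant $\xi_0$, on no wall, so small that $|\la\xi_0,\gamma-\gamma'\ra|<1$ whenever $p_\gamma$ and $p_{\gamma'}$ are nonzero. By (I2), the leading weight at $\xi_0$ is $u\Lambda$, and $\deg p_{u\Lambda}=0$. Choose $\zeta$ with $v^{-1}\zeta$ regular dominant. Since there are countably many walls, we may arrange that no point of the ray $\xi_0+\R_{\ge0}\zeta$ lies on two of them. Along the ray, $|p|_\xi$ is convex and piecewise linear with finitely many pieces. On the successive pieces, the leading weights are extremal weights $\gamma_0=u\Lambda,\gamma_1,\dots,\gamma_k=v\Lambda$.

Consider the break point $\xi$ between $\gamma_j$ and $\gamma_{j+1}$. There is a root $\beta$ with $\la\xi,\beta\ra\in\Z$ and $\gamma_{j+1}=\gamma_j+n\beta$, where $n>0$. Being extremal, $\gamma_j$ and $\gamma_{j+1}$ are the two ends of the $r_\beta$-stable set of weights on their line. Hence $\gamma_{j+1}=r_\beta\gamma_j$ and $n=-\la\beta^\vee,\gamma_j\ra$. Convexity gives $\la\zeta,\beta\ra>0$, so the integer $\la\xi,\beta\ra$ exceeds $\la\xi_0,\beta\ra$. The latter number is greater than $-1$, and it is positive when $\beta>0$. Therefore
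\begin{equation}\label{E:break}
\deg p_{\gamma_j}-\deg p_{\gamma_{j+1}}=n\la\xi,\beta\ra\ge n[\beta>0].
\end{equation}

Set $u_0=u$ and $u_{j+1}=r_\beta u_j=u_jr_\alpha$, where $\alpha=-u_j^{-1}\beta$. Then $u_j\Lambda=\gamma_j$ and $\la\alpha^\vee,\Lambda\ra=n$, so $\alpha$ is positive. The weight of the edge $u_j\to u_{j+1}$ pairs with $\Lambda$ to give $n[\beta>0]$. Finally $u_k\Lambda=v\Lambda$, so we can continue from $u_k$ to $v$ by simple reflections fixing $\Lambda$, along edges whose weights pair to zero with $\Lambda$. Summing \eqref{E:break} proves the lemma.
\end{proof}

\begin{prop}\label{P:minors}
The paths from $u$ to $v$ in the Bruhat graph have a least weight $\wt(u\To v)$, and
\[
\val\Delta^\Lambda_{u,v}(h)\ge\la\wt(u\To v),\Lambda\ra\qquad\text{for all }h\in I,\ \Lambda\in X^+ .
\]
Call $h$ \emph{generic for} $(u,v)$ if equality holds for all $\Lambda$. Given finitely many pairs $(u,v)$, some $h\in I$ is generic for all of them.
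\end{prop}

\begin{proof}
Consider a path $u=u_0\to\dots\to u_k=v$ of weight $\omega$. If its $j$th edge is given by the positive root $\alpha$, put $\beta_j=-u_{j-1}\alpha$ and $n_j=\la\alpha^\vee,\Lambda\ra$. For $c\in\OO^k$, the element
\[
h(c)=U_{\beta_k}\big(t^{[\beta_k>0]}c_k\big)\cdots U_{\beta_1}\big(t^{[\beta_1>0]}c_1\big)
\]
lies in $I$. Since $E_{\beta_j}^{(n_j)}\dot u_{j-1}e_\Lambda=\pm\dot u_je_\Lambda$, the coefficient of $\prod c_j^{n_j}$ in the polynomial $\Delta^\Lambda_{u,v}(h(c))$ is $\pm t^{\la\omega,\Lambda\ra}$. This coefficient is unchanged if we multiply several such families in independent variables. As the residue field is infinite, finitely many polynomials have a common integral point at which each has the least valuation of its coefficients. Thus, given finitely many paths and finitely many $\Lambda$, a single $h\in I$ satisfies all the corresponding inequalities $\val\Delta^\Lambda_{u,v}(h)\le\la\omega,\Lambda\ra$.

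Choose $\Lambda_i\in X^+$ with $\la\alpha_j^\vee,\Lambda_i\ra\neq0$ exactly when $j=i$, and put $\Lambda_S=\sum_i\Lambda_i$. For each given pair $(u,v)$, let $m_i$ and $m_S$ be the minima of $\la\omega,\Lambda_i\ra$ and $\la\omega,\Lambda_S\ra$ over paths from $u$ to $v$. By the first paragraph and Lemma \ref{L:ray}, there is one $h\in I$ for which all the corresponding minors have exactly these valuations.

Since $\Lambda_S$ is regular and its minor is nonzero, the Birkhoff decomposition gives $\dot v^{-1}h\dot u\in U^-t^dT(\OO)U$ for some $d\in Y$. Hence $\val\Delta^\Lambda_{u,v}(h)=\la d,\Lambda\ra$ for all $\Lambda$, and so $m_S=\sum_im_i$. A path attaining $m_S$ must then attain every $m_i$, so its weight $\omega$ is the least one. The difference $d-\omega$ vanishes on the $\Lambda_i$. It also vanishes on the $W$-invariant weights, for which $V_\Lambda$ is a line on which $I$ acts by units. These weights together span $X_\Q$, so $d=\omega$ and $h$ is generic. The asserted inequality now follows from Lemma \ref{L:ray}.
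\end{proof}

In terms of positions, the inequality reads as follows. If $\pos(y)=(a,\eta)$, then
\begin{equation}\label{E:coords}
\deg(ye_\Lambda)_{b\Lambda}\le\la\eta-\wt(a\To b),\Lambda\ra\qquad\text{for all }b\in W,\text{ with equality for }b=a .
\end{equation}

\subsection{Reduction to the quantum Bruhat graph}

\begin{lemma}\label{L:refine}
An edge of the Bruhat graph which fails \eqref{E:QBG} can be replaced by a path with more than one edge, without increasing the height of the weight.
\end{lemma}

\begin{proof}
For an upward edge, use a saturated chain in the Bruhat order. Now consider a downward edge $a\to ar_\alpha$. To a root $\beta$ we attach
\[
\beta'=-r_\alpha\beta,\qquad c=\la\alpha^\vee,\beta\ra,\qquad c^*=\la\beta^\vee,\alpha\ra,\qquad n=[a\beta<0]+[a\beta'<0].
\]
Then $\beta+\beta'=c\alpha$ and $\beta^\vee+\beta'^\vee=c^*\alpha^\vee$, and the numbers $c,c^*,n$ are the same for $\beta'$ as for $\beta$. We claim that there is a root $\beta$ such that
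\begin{equation}\label{E:good}
\beta>0,\qquad\beta'>0,\qquad n\le c,\qquad\text{and either }r_\beta\alpha>0\text{ or }c^*=1 .
\end{equation}

We argue by induction on $\hgt\alpha^\vee$. The root $\alpha$ is not simple, since \eqref{E:QBG} fails. Choose $i$ with $\la\alpha^\vee,\alpha_i\ra>0$. Then $\beta=\alpha_i$ satisfies \eqref{E:good}, unless
\[
\la\alpha^\vee,\alpha_i\ra=1,\qquad a\alpha_i<0,\qquad a\alpha_i'<0 .
\]
In this case $\ell(as_i)=\ell(a)-1$, $\ell(ar_\alpha s_i)=\ell(ar_\alpha)+1$, and $\hgt(s_i\alpha^\vee)=\hgt\alpha^\vee-1$. So the downward edge $as_i\to ar_\alpha s_i$, given by the root $s_i\alpha$, also fails \eqref{E:QBG}. Induction provides a root $\delta$ for this edge. Put $\beta=s_i\delta$, which has the same values of $c,c^*,n$.

The reflection $s_i$ keeps every positive root positive except $\alpha_i$. Since $\la s_i\alpha^\vee,\alpha_i\ra=-1$ while $c>0$, the roots $\beta$ and $\beta'$ are positive. Thus \eqref{E:good} holds unless $c^*\ne1$ and $r_\beta\alpha=-\alpha_i$. But then $c^*\beta=\alpha+\alpha_i$ and $c^*\beta'=\alpha+\alpha_i'$. Pairing with $\alpha^\vee$ gives $cc^*=3$, so $c=1$, while applying $a$ gives $n=2$. This contradicts $n\le c$ and proves the claim.

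If $c^*=1$, exchange $\beta$ and $\beta'$ if necessary so that $2\hgt\beta^\vee\le\hgt\alpha^\vee$. The path
\[
a\to ar_\beta\to ar_\alpha r_\beta\to ar_\alpha
\]
has weight $n\beta^\vee+[r_\beta\alpha>0](\alpha^\vee-c\beta^\vee)$. In every case its height is at most $\hgt\alpha^\vee$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:wt}]
The least weight exists by Proposition \ref{P:minors}. A path of this weight has boundedly many downward edges, with roots in a finite set, and hence boundedly many edges in all. By Lemma \ref{L:refine}, one with the most edges lies in the quantum Bruhat graph. By \eqref{E:QBG}, a path of weight $\omega$ in that graph has $\ell(v)-\ell(u)+2\hgt\omega$ edges. So its shortest paths are exactly those of least weight.
\end{proof}

\section{Iterating the Generic Position}\label{S:Iteration}

Fix $x=t^\mu w\in\widetilde W^+$. We show that a generic element of $IxI$ changes positions by an order-preserving map. We then study the iterates of this map and deduce Theorem \ref{T:main}.

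\subsection{The generic position}

Define a partial order on $W\times Y$, a form of Lusztig's semi-infinite order \cite{Lus}, by
\[
(b,\zeta)\preceq(a,\eta)\iff\zeta\le\eta-\wt(a\To b).
\]
Put $(a,\eta)s_i=(as_i,s_i\eta)$. Lemma \ref{L:rankone} says that $\pos(y)s_i\preceq\pos(y\dot s_i)$, with equality unless $\pos(y)$ and $\pos(y\dot s_i)$ have the same first component. For $a,b\in W$, let
\[
\omega(a,b)=(wb)^{-1}\mu-\wt(a\To wb)\ \in\ \mu^+-\textstyle\sum_i\Z_{\ge0}\,\alpha_i^\vee .
\]

\begin{lemma}\label{L:step}
Let $a,b\in W$ and $\eta\in Y$.
\begin{enumerate}
\item If $g\in IxI$, $\pos(y)=(a,\eta)$, and $\pos(g^{-1}y)=(b,\zeta)$, then $\zeta\le\eta+\omega(a,b)$.
\item If $h\in I$ is generic for $(a,wb)$, then $(b,\eta+\omega(a,b))\preceq\pos(\dot x^{-1}h\dot at^{-\eta})$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), we have $g^{-1}y\in I\dot x^{-1}h\dot at^{-\eta}U$ for some $h\in I$. For every $h\in I$,
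\[
\deg\big(\dot x^{-1}h\dot at^{-\eta}e_\Lambda\big)_{b\Lambda}=\la\eta+(wb)^{-1}\mu,\Lambda\ra-\val\Delta^\Lambda_{a,wb}(h).
\]
This is at most $\la\eta+\omega(a,b),\Lambda\ra$, with equality for generic $h$. Both parts follow by comparison with \eqref{E:coords}.
\end{proof}

\begin{prop}\label{P:D}
For each $\mathbf p=(a,\eta)$, the set $\{(b,\eta+\omega(a,b))\mid b\in W\}$ has a greatest element $D(\mathbf p)$. The map $D$ has the following properties.
\begin{enumerate}
\item For $g\in IxI$ and $y\in G$, we have $\pos(g^{-1}y)\preceq D(\pos y)$.
\item If $D(\mathbf p)$ has first component $b$ and $h$ is generic for $(a,wb)$, then $\pos(\dot x^{-1}h\dot at^{-\eta})=D(\mathbf p)$.
\item The map $D$ preserves $\preceq$.
\item We have $D(\mathbf p)s_i\preceq D(\mathbf ps_i)$, with equality unless $D(\mathbf p)$ and $D(\mathbf ps_i)$ have the same first component.
\end{enumerate}
\end{prop}

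\begin{proof}
Given $b_1$ and $b_2$, choose $h$ generic for both $(a,wb_1)$ and $(a,wb_2)$. By Lemma \ref{L:step}, the position of $\dot x^{-1}h\dot at^{-\eta}$ lies above the two corresponding elements of our set, and below some element of the set. So the set is directed. Along a strictly increasing chain in it, the second components are bounded by $\mu^+$ and hence eventually constant. From then on, the first components decrease in length. Thus such chains are finite, and the set has a greatest element.

Parts (1) and (2) follow from Lemma \ref{L:step}. If $(a',\eta')\preceq(a,\eta)$, the triangle inequality gives $\eta'+\omega(a',b)\le\eta+\omega(a,b)$ for all $b$, which proves (3). For (4), use (2) to choose one $h$ such that $y=\dot x^{-1}h\dot at^{-\eta}$ has position $D(\mathbf p)$ and $y\dot s_i$ has position $D(\mathbf ps_i)$. Then apply Lemma \ref{L:rankone}.
\end{proof}

\subsection{Growth and stabilization}

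Put $\tau=\sigma^{-1}$. It acts on both components of $W\times Y$, preserves $\preceq$, and commutes with $\pos$. Let $\Theta=\tau\circ D$. This map has the form
\[
\Theta(a,\eta)=(f(a),\tau\eta+\theta(a)),\qquad\text{where }\theta(a)=\tau\,\omega(a,\sigma f(a)).
\]
Write $\Theta^n(a,\eta)=(f^n(a),\tau^n\eta+\eta_n(a))$, and abbreviate $a_n=f^n(1)$ and $\eta_n=\eta_n(1)$. Since $\wt$ is $\sigma$-equivariant, we have
\begin{equation}\label{E:loop}
\omega(a,\sigma a)^\diamond=\lambda_v^\diamond\qquad\text{for }v=w\,\sigma(a).
\end{equation}

\begin{lemma}\label{L:limit}
There is a $\sigma$-invariant $\nu\in Y_\R$ with the following properties.
\begin{enumerate}
\item We have $\lambda_v^\diamond\le\nu\le\eta_n^\diamond/n$ for all $v\in W$ and $n\ge1$.
\item For each $a\in W$, the sequence $\eta_n(a)-\eta_n$ is bounded, and $\eta_n(a)/n\to\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Applying $\Theta^n$ to $(1,-\wt(a\To1))\preceq(a,0)\preceq(1,0)$ gives
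\[
\eta_n-\tau^n\wt(a\To1)\le\eta_n(a)\le\eta_n .
\]
So $\eta_n(a)-\eta_n$ is bounded. Moreover $\eta_{m+n}=\tau^n\eta_m+\eta_n(a_m)\le\tau^n\eta_m+\eta_n$, so the sequence $\eta_n^\diamond$ is subadditive. By the definition of $D$, we have $(a,\tau(\eta+\omega(a,\sigma a)))\preceq\Theta(a,\eta)$. Iterating this and using \eqref{E:loop} gives $n\lambda_v^\diamond\le\eta_n(a)^\diamond\le\eta_n^\diamond$. By Fekete's lemma, $\eta_n^\diamond/n$ converges to some $\nu$ satisfying (1).

It remains to bound $\eta_n-\eta_n^\diamond$. We have
\[
\tau\eta_n+\theta(a_n)=\eta_{n+1}=\tau^n\eta_1+\eta_n(a_1)=\eta_n+O(1).
\]
Averaging shows that $\theta(a_n)^\diamond$ is bounded. Thus the nonnegative vector $\tau\mu^+-\theta(a_n)$ has bounded height, and so $\theta(a_n)$ is bounded. Hence $\tau\eta_n-\eta_n$ is bounded, and so is $\eta_n-\eta_n^\diamond$.
\end{proof}

\begin{prop}\label{P:stable}
The vector $\nu$ is dominant. There is a $\sigma$-stable spherical $J\subseteq S$ such that the coset $a_nW_J$ is independent of $n$ for large $n$. For such $n$, and $v=w\,\sigma(a_n)$, we have
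\[
\nu=\pi_J(\theta(a_n)^\diamond)=\pi_J(\lambda_v^\diamond).
\]
\end{prop}

\begin{proof}
Parts (3) and (4) of Proposition \ref{P:D} give, by induction on $n$,
\begin{equation}\label{E:panel}
\Theta^n(a,0)\,s_{\tau^ni}\preceq\Theta^n(as_i,0),\qquad\text{with equality unless }f^n(a)=f^n(as_i).
\end{equation}
Take $a=1$ and $j=\tau^ni$. Since $(s_i,0)\preceq(1,0)$, we obtain $(a_ns_j,s_j\eta_n)\preceq(a_n,\eta_n)$. In other words,
\begin{equation}\label{E:dominant}
\la\eta_n,\alpha_j\ra\ge[a_n\alpha_j<0]\qquad\text{for all }j\in S.
\end{equation}
Thus every $\eta_n$ is dominant, and so is $\nu$. Let $K=\{i\in S\mid\la\nu,\alpha_i\ra=0\}$, which is $\sigma$-stable.

We first show that $a_nW_K$ stabilizes. Let $a\in W$ and $i\notin K$. If $f^n(a)\ne f^n(as_i)$ for all $n$, then \eqref{E:panel} gives $\eta_n(as_i)=s_{\tau^ni}\,\eta_n(a)$. Since $\eta_n(as_i)-\eta_n(a)$ is bounded, so is $\la\eta_n(a),\alpha_{\tau^ni}\ra$. But this number grows like $n\la\nu,\alpha_i\ra$, a contradiction. Hence $f^n(a)=f^n(as_i)$ for large $n$. For $i\in K$, \eqref{E:panel} shows directly that $f^n(as_i)\in f^n(a)W_K$. Applying these two facts along a word for $a_1$, we get $a_{n+1}=f^n(a_1)\in a_nW_K$ for large $n$.

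The group $W_K$ may be infinite. Write $K=J\sqcup J'$, where $J$ is the union of the connected components of finite type. Then $J$ is spherical and $\sigma$-stable, and $W_K=W_J\times W_{J'}$. Apply Vinberg's trichotomy \cite[Theorem 4.3]{Kac} to the components of $J'$, which are affine or indefinite. It provides $\delta=\sum_{j\in J'}m_j\alpha_j$, with all $m_j>0$, such that $\la\alpha_i^\vee,\delta\ra\le0$ for $i\in J'$. The same inequality is automatic for $i\notin J'$. Since $\eta_n^\diamond\ge n\nu$, we find
\[
\la\eta_n^\diamond,\delta\ra=\la\eta_n^\diamond-n\nu,\delta\ra\le0 .
\]
All $\sigma$-translates of $\eta_n$ are dominant, so this forces $\la\eta_n,\alpha_j\ra=0$ for $j\in J'$. By \eqref{E:dominant}, $a_n\alpha_j>0$ for all $n$ and all $j\in J'$.

For large $n$, write $a_{n+1}=a_nzz'$ with $z\in W_J$ and $z'\in W_{J'}$. As $z$ fixes $\alpha_j$ for $j\in J'$, both $a_nz$ and $a_nzz'$ are minimal in their common $W_{J'}$-coset. So $z'=1$, and $a_nW_J$ stabilizes.

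Finally, modulo the span of the $\alpha_j^\vee$ with $j\in J$, the vector $\omega(a,b)$ depends only on $aW_J$ and $bW_J$, by the triangle inequality. This span is the kernel of $\pi_J$. So by \eqref{E:loop}, for large $n$ the vector $\pi_J(\theta(a_n)^\diamond)$ is constant and equals $\pi_J(\lambda_v^\diamond)$. Since $\nu=\pi_J(\nu)$ and $\nu=\lim\frac1n\sum_{m<n}\theta(a_m)^\diamond$, this constant is $\nu$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{T:main}]
For any spherical $J$, the map $\pi_J$ preserves $\le$, because $\pi_J(\alpha_i^\vee)$ is zero for $i\in J$ and is an average of positive coroots otherwise. Since $\nu$ is dominant, Lemma \ref{L:limit} gives $\pi_J(\lambda_v^\diamond)\le\pi_J(\nu)\le\nu$ for all $v$. By Proposition \ref{P:stable}, the maximum in \eqref{E:main} therefore exists and equals $\nu$, which is dominant and rational. It remains to show that $\nu$ is the greatest element of $\mathcal N(G)_x$. Let $\Lambda\in X^+$ be $\sigma$-invariant.

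For the upper bound, let $g\in IxI$. We have $(g\sigma)^{-1}ye_\Lambda=\tau(g^{-1}y)e_\Lambda$ for $y\in G$. Every $h\in I$ has position $(1,0)$, so Proposition \ref{P:D} gives $\deg((g\sigma)^{-n}he_\Lambda)\le\la\eta_n,\Lambda\ra$. The $\OO$-span of $Ie_\Lambda$ is stable under $U_{-\alpha_i}(\OO)$. By a Vandermonde argument using distinct residues, it is stable under all $E^{(m)}_{-\alpha_i}$, and so it equals $V_\Lambda(\OO)$. Therefore
\begin{equation}\label{E:norm}
\deg\big((g\sigma)^{-n}p\big)\le\deg p+\la\eta_n,\Lambda\ra\qquad\text{for all }p\in V_\Lambda,
\end{equation}
and hence $\nu(g)\le\nu$.

For the lower bound, take $J$ as in Proposition \ref{P:stable}, and let $a=a_m$ with $m$ large. By Proposition \ref{P:D}(2), there is $g\in IxI$ with $g^{-1}\dot a\in\dot bt^{-\zeta}U$, where $(b,\zeta)=D(a,0)$. Then
\[
\dot a^{-1}(g\sigma)^{-1}\dot a=g_0\tau,\qquad\text{where }g_0\in\dot zt^{-\theta(a)}T(\OO)U\text{ and }z=a^{-1}f(a)\in W_J .
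\]
Let $V'$ be the sum of the weight spaces of $V_\Lambda$ with weights in $\Lambda-\sum_{j\in J}\Z_{\ge0}\alpha_j$. It is stable under $U$, $T$, $\dot z$, and $\tau$. It is finite-dimensional, since its weights lie between $w_J\Lambda$ and $\Lambda$, where $w_J$ is the longest element of $W_J$.

The sum of the weights of $V'$ is $W_J$-invariant, and $\pi_J\theta(a)$ takes the same value on each of them. Hence
\[
\deg\det(g_0|_{V'})=\dim V'\cdot\la\pi_J\theta(a),\Lambda\ra=\dim V'\cdot\la\nu,\Lambda\ra .
\]
In an $\OO$-basis of $V'\cap V_\Lambda(\OO)$ consisting of weight vectors, the matrix of $(g_0\tau)^n$ thus has determinant of degree $n\dim V'\cdot\la\nu,\Lambda\ra$. So some entry has degree at least $n\la\nu,\Lambda\ra$, and a fixed entry does so for infinitely many $n$. By conjugation invariance, $\nu(g)(\Lambda)\ge\la\nu,\Lambda\ra$. As $g$ does not depend on $\Lambda$, we conclude that $\nu(g)=\nu$.
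\end{proof}

\begin{remark}\label{R:finite}
By Proposition \ref{P:stable}, the sequence $1,f(1),f^2(1),\dots$ is eventually periodic, and $\nu_x$ is the mean of $\theta^\diamond$ over a period. Each step is a finite search. Indeed, the first component $b$ of $D(a,0)$ satisfies $\wt(b\To1)\le\mu^+-\omega(a,1)$, so that $\ell(b)\le2\hgt(\mu^+-\omega(a,1))$ by \eqref{E:QBG}.
\end{remark}

\subsection{The shrunken Weyl chambers}\label{S:Shrunken}

Let $x=t^{v\lambda}w$ with $\lambda$ dominant, and put $u=w^{-1}v$. Choose $\xi_+,\xi_-\in Y_\Q$ with
\[
\la\xi_+,\alpha_i\ra=[u\alpha_i<0]\qquad\text{and}\qquad\la\xi_-,\alpha_i\ra=[v\alpha_i>0],
\]
and put $\lambda'=\lambda-\xi_+-\xi_-$. Then $x$ is shrunken if and only if $\lambda'$ is dominant, and strictly shrunken if and only if $\lambda'$ is regular dominant.

\begin{lemma}\label{L:shrunken}
For all $a,z\in W$, we have
\begin{gather}
\wt(u\To uz)\le\xi_+-z^{-1}\xi_+,\qquad\wt(vz\To v)\le\xi_--z^{-1}\xi_-,\label{E:xi}\\
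\omega(a,uz)\le\omega(a,u)-\wt(u\To uz)-(\lambda'-z^{-1}\lambda').\label{E:gap}
\end{gather}
\end{lemma}

\begin{proof}
Let $z=s_{i_1}\cdots s_{i_k}$ be reduced, and put $\beta_j=s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}>0$. For any $\xi$, telescoping gives $\xi-z^{-1}\xi=\sum_j\la\xi,\beta_j\ra\alpha_{i_j}^\vee$. Following the word from $u$ to $uz$ gives a path of weight $\sum_j[u\beta_j<0]\alpha_{i_j}^\vee$. Following it backwards from $vz$ to $v$ gives a path of weight $\sum_j[v\beta_j>0]\alpha_{i_j}^\vee$. For positive roots $\beta$, we have $[u\beta<0]\le\la\xi_+,\beta\ra$ and $[v\beta>0]\le\la\xi_-,\beta\ra$. This proves \eqref{E:xi}. Next,
\[
\omega(a,uz)=z^{-1}\lambda-\wt(a\To vz)\le\omega(a,u)-(\lambda-z^{-1}\lambda)+\wt(vz\To v)
\]
by the triangle inequality, and \eqref{E:gap} follows from \eqref{E:xi}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:shrunken}]
If $\lambda'$ is dominant, then \eqref{E:gap} shows that
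\begin{equation}\label{E:Dshrunken}
D(a,\eta)=(u,\ \eta+\lambda-\wt(a\To v))\qquad\text{for all }(a,\eta).
\end{equation}
Thus $a_n=\tau u$ for $n\ge1$, and $\nu_x=\omega(\tau u,u)^\diamond=\lambda_v^\diamond$ by \eqref{E:loop}.
\end{proof}

\section{Affine Deligne--Lusztig Varieties as Spaces of Curves}\label{S:Curves}

We return to the setting of Section \ref{S:CurvesStatement}, with $x$ strictly shrunken, and we keep the notation of Section \ref{S:Shrunken}. We first write $X_x(t^{\nu_x})$ in terms of opposite semi-infinite orbits. We then view their intersection as a space of maps, in the manner of \cite{FM}.

\subsection{Opposite semi-infinite orbits}

Put $d=\wt(u\To v)$, so that $\nu=\nu_x=\lambda-d$. Corollary \ref{C:shrunken}, applied in the adjoint group with $\xi_++\xi_-$ in place of $\lambda$, shows that $\xi_++\xi_--d$ is dominant. Adding $\lambda'$, we see that $\nu$ is regular. Let
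\[
Z=I\dot uU\cap I\dot vt^dU^- .
\]

\begin{prop}\label{P:orbits}
An element $y\in G$ satisfies $yt^\nu\sigma(y)^{-1}\in IxI$ if and only if $y\in Zt^{-\eta}$ for some $\eta\in Y$.
\end{prop}

\begin{proof}
Put $g=yt^\nu\sigma(y)^{-1}$. Both conditions are unchanged when $y$ is multiplied on the left by an element of $I$ or on the right by some $t^\eta$.

Suppose first that $g\in IxI$. We may assume that $\pos(y)=(a,0)$, and we write $a=uz$. The element $g^{-1}y=\sigma(y)t^{-\nu}$ has position $(a,\nu)$. Lemma \ref{L:step}(1), \eqref{E:gap}, and the triangle inequality give
\[
\nu\le\omega(a,a)\le\lambda-\wt(a\To v)-\wt(u\To a)-(\lambda'-z^{-1}\lambda')\le\nu-(\lambda'-z^{-1}\lambda').
\]
Since $\lambda'$ is regular dominant, $z=1$. Hence $y\in I\dot uU$.

We repeat the argument for $x^{-1}$. This element is strictly shrunken, with $(u,v,\lambda)$ replaced by $(vw_0,uw_0,-w_0\lambda)$. Right multiplication by $w_0$ reverses paths and applies $-w_0$ to their weights, so $\nu$ is replaced by $-w_0\nu$. The identity $g\,\sigma(y\dot w_0)=y\dot w_0t^{w_0\nu}$ now shows, as above, that $\pos(y\dot w_0)$ has first component $vw_0$. We may therefore assume that $y\in\dot vt^{d'}U^-$ for some $d'\in Y$. Then $\deg(ye_\Lambda)_{v\Lambda}=-\la d',\Lambda\ra$, and \eqref{E:coords} gives $d'\ge d$.

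For the reverse inequality, note that $y^{-1}\dot ve_\Lambda$ equals $t^{-\la d',\Lambda\ra}e_\Lambda$ plus terms of lower weight. Since $\nu$ is regular dominant,
\[
(g\sigma)^{-n}\dot ve_\Lambda=y(t^\nu\sigma)^{-n}y^{-1}\dot ve_\Lambda=t^{-\la n\nu+d',\Lambda\ra}\,y(e_\Lambda+\epsilon_n),\qquad\text{where }\deg\epsilon_n\to-\infty .
\]
As $\deg(ye_\Lambda)=0$, this vector has degree $\la n\nu+d',\Lambda\ra$ for large $n$. On the other hand, \eqref{E:Dshrunken} gives $\eta_n=\lambda+(n-1)\nu=n\nu+d$. So \eqref{E:norm} yields $d'\le d$, and $y\in Z$.

Conversely, let $y\in Z$. We may assume that $y=\dot vn_-t^d=h\dot un_+^{-1}$, with $n_-\in U^-$, $n_+\in U$, and $h\in I$. Then
\begin{equation}\label{E:Gauss}
\dot v^{-1}h\dot u=n_-t^dn_+\qquad\text{and}\qquad g=\dot v\,n_-t^\lambda\sigma(n_+)\,\dot u^{-1}\sigma(h)^{-1}.
\end{equation}
Let $c_\xi$ denote conjugation by the element $t^\xi$ of the adjoint torus. Put $m_-=c_{\xi_-}^{-1}(n_-)$ and $m_+=c_{\xi_+}(n_+)$. We claim that $m_-$ and $m_+$ are integral.

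By \eqref{E:Gauss}, Proposition \ref{P:minors}, and \eqref{E:xi}, for all $z\in W$ we have
\begin{align*}
\val\Delta^\Lambda_{1,z}(n_-)&=\val\Delta^\Lambda_{u,vz}(h)-\la d,\Lambda\ra\ge-\la\wt(vz\To v),\Lambda\ra\ge\la\xi_-,z\Lambda-\Lambda\ra,\\
\val\Delta^\Lambda_{z,1}(n_+)&=\val\Delta^\Lambda_{uz,v}(h)-\la d,\Lambda\ra\ge-\la\wt(u\To uz),\Lambda\ra\ge\la\xi_+,z\Lambda-\Lambda\ra .
\end{align*}
Thus all the minors $\Delta^\Lambda_{1,z}(m_-)$ and $\Delta^\Lambda_{z,1}(m_+)$ lie in $\OO$. The degree of $m_-e_\Lambda$ is attained at an extremal weight, so it is zero. Hence $m_-\in\kappa U$ for some $\kappa\in G(\OO)$. All the minors $\Delta^\Lambda_{1,1}(\kappa)$ equal $1$, so $\kappa$ is an $\OO$-point of the big cell, and $m_-\in U^-(\OO)$. The same argument, applied to the transpose of $m_+$, gives $m_+\in U(\OO)$.

Since $\lambda'$ is regular dominant, $c_{\lambda'}(\sigma m_+)$ lies in $U(t\OO)$. So $m_-c_{\lambda'}(\sigma m_+)$ lies in $I=U(t\OO)T(\OO)U^-(\OO)$. As $\xi_-$ is dominant and $\lambda-\xi_-$ is regular dominant, we obtain
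\[
n_-t^\lambda\sigma(n_+)=c_{\xi_-}\big(m_-c_{\lambda'}(\sigma m_+)\big)\,t^\lambda\ \in\ U(t\OO)T(\OO)\,t^\lambda\,U^-(t\OO).
\]
All $W$-conjugates of $U(t\OO)$, $T(\OO)$, and $U^-(t\OO)$ lie in $I$. Hence $g\in IxI$ by \eqref{E:Gauss}.
\end{proof}

\subsection{From semi-infinite orbits to curves}

\begin{proof}[Proof of Theorem \ref{T:curves}]
The element $t^\nu$ has the same Newton point and Kottwitz invariant as the maximal class, so it represents that class. By Proposition \ref{P:orbits}, inversion identifies $X_x(t^\nu)$ with the union of the subvarieties $I\backslash Zt^{-\eta}$ of $I\backslash G$. On the piece indexed by $\eta$, we have
\[
\deg(ye_\Lambda)=\la\eta,\Lambda\ra\qquad\text{and}\qquad\deg(y\dot w_0e_\Lambda)=\la\eta-d,w_0\Lambda\ra .
\]
Degrees can only drop under specialization. By the first formula $\eta$ can then only decrease, and by the second it can only increase. So the pieces are open and closed, and it suffices to identify $I\backslash Z$ with $\MM(u,v)$.

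Regard $t$ as the coordinate on $\PP^1$. Let $N$ be the group of maps $n$ from $\PP^1\setminus\{0\}$ to the unipotent radical of $B^-$ such that $\dot vn(\infty)\dot v^{-1}\in B$. Splitting Laurent series root by root shows that $N$ is a set of representatives for $(\dot v^{-1}I\dot v\cap U^-)\backslash U^-$. The map $n\mapsto I\dot vnt^d$ is the standard isomorphism of $N$ with the semi-infinite orbit $I\backslash I\dot vt^dU^-$. It identifies $I\backslash Z$ with
\[
N'=\{n\in N\mid\pos(\dot vn)=(u,d)\}.
\]

For $n\in N$, the map $\dot vnB$ extends to a map $\phi_n:\PP^1\to G/B$ with $\phi_n(\infty)\in B\dot vB/B$. Suppose that $\pos(\dot vn)=(a,\eta)$. Then $\phi_n(0)\in B^-\dot aB/B$. The vector $\dot vne_\Lambda$ is regular and nowhere zero away from $0$, and it has a pole of order $\la\eta,\Lambda\ra$ at $0$. So $\phi_n$ has degree $\eta$. Therefore $n\in N'$ if and only if $\phi_n\in\MM(u,v)$. The resulting map $N'\to\MM(u,v)$ is a morphism, since for regular $\Lambda$ it is given by the polynomial vector $t^{\la d,\Lambda\ra}\dot vne_\Lambda$.

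Minimality of the degree provides the inverse. Let $\phi\in\MM(u,v)$, let $\Lambda$ be regular, and put $m=\la d,\Lambda\ra$. Represent $\phi$ by a polynomial vector $p(t)$ of polynomial degree $m$ which vanishes nowhere on the affine line. Since $\phi(0)\in B^-\dot uB/B$, the vector $p$ is a unit multiple of $h\dot ue_\Lambda$ for some $h\in I$. By Proposition \ref{P:minors}, its coordinate of weight $v\Lambda$ is divisible by $t^m$. Since $\phi(\infty)\in B\dot vB/B$, the coefficient of $t^m$ in this coordinate is nonzero. So the coordinate is a nonzero constant times $t^m$.

It follows that $\phi$ sends $\PP^1\setminus\{0\}$ into the open cell $\dot vB^-B/B$. Identifying this cell with the unipotent radical of $B^-$, we get $\phi=\phi_n$ for a unique $n\in N$, which depends algebraically on $\phi$.
\end{proof}

\subsection{Remarks on the hypotheses}\label{S:Hyp}

We close by checking that the remaining hypotheses are needed. Let $\sigma$ act trivially on the root datum.

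The Tits cone cannot be omitted from Theorem \ref{T:main}. If $W\mu$ has no dominant element, then every element of this orbit is raised by some simple reflection. So $\nu(t^\mu)(\Lambda)\ge\sup_a\la\mu,a\Lambda\ra=+\infty$ for regular $\Lambda$.

Depth two is optimal in Corollary \ref{C:shrunken}. If $\la\lambda,\alpha_i\ra=1$ and $x=t^\lambda s_i$, then \eqref{E:Mil} predicts $\lambda-\alpha_i^\vee$, which is not dominant.

Depth three is optimal in Theorem \ref{T:curves}. For $SL_2$, take the affine simple reflection $x=t^{\alpha^\vee}s$, whose translation part has depth two. Here $\nu_x=0$, and $X_x(1)$ is a disjoint union of copies of the classical Deligne--Lusztig curve $\PP^1\setminus\PP^1(\F_q)$. This curve has at least three punctures, whereas $\MM(s,1)\cong\mathbb G_m$.

\begin{thebibliography}{BPGR16}

\bibitem[BPGR16]{BPGR} N.~Bardy-Panse, S.~Gaussent, and G.~Rousseau, \emph{Iwahori--Hecke algebras for Kac--Moody groups over local fields}, Pacific J. Math. 285 (2016).

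\bibitem[BKP16]{BKP} A.~Braverman, D.~Kazhdan, and M.~Patnaik, \emph{Iwahori--Hecke algebras for $p$-adic loop groups}, Invent. Math. 204 (2016).

\bibitem[BFP99]{BFP} F.~Brenti, S.~Fomin, and A.~Postnikov, \emph{Mixed Bruhat operators and Yang--Baxter equations for Weyl groups}, Int. Math. Res. Not. (1999).

\bibitem[Cha00]{Chai} C.-L.~Chai, \emph{Newton polygons as lattice points}, Amer. J. Math. 122 (2000).

\bibitem[Dea24]{Dean} L.~Dean, \emph{The quantum Bruhat graph for $\widehat{SL}_2$ and double affine Demazure products}, arXiv:2411.14170.

\bibitem[FM99]{FM} M.~Finkelberg and I.~Mirkovi\'c, \emph{Semi-infinite flags I. Case of global curve $\PP^1$}, Amer. Math. Soc. Transl. Ser. 2, 194 (1999).

\bibitem[FW04]{FW} W.~Fulton and C.~Woodward, \emph{On the quantum product of Schubert classes}, J. Algebraic Geom. 13 (2004).

\bibitem[GGG26]{GGG} J.~Gao, S.~Gao, and Y.~Gao, \emph{Tilted Richardson varieties}, arXiv:2602.05326.

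\bibitem[GR08]{GR} S.~Gaussent and G.~Rousseau, \emph{Kac--Moody groups, hovels and Littelmann paths}, Ann. Inst. Fourier 58 (2008).

\bibitem[GS87]{GS} I.~M.~Gelfand and V.~V.~Serganova, \emph{Combinatorial geometries and torus strata on homogeneous compact manifolds}, Russian Math. Surveys 42 (1987).

\bibitem[GHKR06]{GHKR} U.~G\"ortz, T.~Haines, R.~Kottwitz, and D.~Reuman, \emph{Dimensions of some affine Deligne--Lusztig varieties}, Ann. Sci. \'Ecole Norm. Sup. 39 (2006).

\bibitem[He21]{He} X.~He, \emph{Affine Deligne--Lusztig varieties associated with generic Newton points}, arXiv preprint, 2021.

\bibitem[HN21]{HN} X.~He and S.~Nie, \emph{Demazure product of the affine Weyl groups}, arXiv:2112.06376.

\bibitem[HY26]{HY} X.~He and Q.~Yu, \emph{Affine realization of tilted Richardson varieties}, arXiv:2610.14991.

\bibitem[HP24]{HP} A.~H\'ebert and P.~Philippe, \emph{Quantum roots for Kac--Moody root systems and finiteness properties of the Kac--Moody affine Bruhat order}, arXiv:2405.12559.

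\bibitem[Kac90]{Kac} V.~Kac, \emph{Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

\bibitem[Kam10]{Kam} J.~Kamnitzer, \emph{Mirkovi\'c--Vilonen cycles and polytopes}, Ann. of Math. 171 (2010).

\bibitem[Kot85]{Kot} R.~Kottwitz, \emph{Isocrystals with additional structure}, Compositio Math. 56 (1985); part II, Compositio Math. 109 (1997).

\bibitem[Lus80]{Lus} G.~Lusztig, \emph{Hecke algebras and Jantzen's generic decomposition patterns}, Adv. Math. 37 (1980).

\bibitem[Mar18]{Mar} T.~Marquis, \emph{An introduction to Kac--Moody groups over fields}, European Mathematical Society, 2018.

\bibitem[Mil21]{Mil} E.~Mili\'cevi\'c, \emph{Maximal Newton points and the quantum Bruhat graph}, Michigan Math. J. 70 (2021); arXiv:1606.07478.

\bibitem[MP24]{MP} D.~Muthiah and A.~Pusk\'as, \emph{Pursuing Coxeter theory for Kac--Moody affine Hecke algebras}, arXiv:2406.14447.

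\bibitem[Pos05]{Pos} A.~Postnikov, \emph{Quantum Bruhat graph and Schubert polynomials}, Proc. Amer. Math. Soc. 133 (2005).

\bibitem[Sad21]{Sad} A.~Sadhukhan, \emph{Affine Deligne--Lusztig varieties and quantum Bruhat graph}, arXiv:2110.02172.

\bibitem[Sch22a]{SchNewton} F.~Schremmer, \emph{Generic Newton points and cordial elements}, arXiv:2205.02039.

\bibitem[Sch22b]{SchBruhat} F.~Schremmer, \emph{Affine Bruhat order and Demazure products}, arXiv:2205.02633.

\bibitem[Sch23]{SchDBG} F.~Schremmer, \emph{Affine Deligne--Lusztig varieties via the double Bruhat graph I: Semi-infinite orbits}, arXiv:2306.05933.

\bibitem[Tit87]{Tits} J.~Tits, \emph{Uniqueness and presentation of Kac--Moody groups over fields}, J. Algebra 105 (1987).

\bibitem[Vie14]{Vie} E.~Viehmann, \emph{Truncations of level 1 of elements in the loop group of a reductive group}, Ann. of Math. 179 (2014).

\end{thebibliography}

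\end{document}
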